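\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=22mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb{F}}

\title{Locally rainbow colourings from tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that each vertex of $K_n$ has its own $k$-colouring of $E(K_n)$, and that every copy of a graph $H$ is rainbow in the colouring of one of its vertices. Let $g(n,H)$ be the least $k$ for which this can be arranged. Janzer and Janzer used a hypergraph colouring theorem of Conlon, Fox, Lee and Sudakov to show that $g(n,P_3)=n^{o(1)}$, where $P_3$ is the path with three edges. We give a direct proof in three short paragraphs, using only a random tournament and the fact that a polynomial of low degree has few roots.

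We also give short self-contained proofs of their lower bound for even cycles and cliques, and of their characterization of the graphs for which $g(n,H)$ is polynomial. Our construction settles the one case which that characterization left open. It also proves the conjecture of Conlon, Fox, Lee and Sudakov that the Erd\H{o}s--Gy\'arf\'as function satisfies $f_r(n,p,\binom{p-1}{r-1})=n^{o(1)}$.
\end{abstract}

\section{Introduction}

\subsection{Local rainbow colourings}

The fusion method in circuit complexity led Karchmer and Wigderson to a question about colourings of the discrete cube (see \cite{Wig}). By looking only at vectors of Hamming weight two, Alon and Ben-Eliezer \cite{AB} arrived at the following notion.

\begin{definition}
A family of edge-colourings $(f_v)_{v\in V(K_n)}$ of $K_n$ is \emph{$(n,H)$-local} if each copy $T$ of $H$ in $K_n$ has a vertex $u$ such that $T$ is \emph{rainbow} in $f_u$, that is, $f_u$ is injective on $E(T)$. We write $g(n,H)$ for the least $k$ such that some $(n,H)$-local family uses at most $k$ colours in each $f_v$.
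\end{definition}

Throughout, $P_\ell$ is the path with $\ell$ edges. Alon and Ben-Eliezer determined when $g(n,H)$ is bounded and proved that $g(n,P_3)=\Omega((\log n/\log\log n)^{1/4})$. They asked whether $g(n,H)$ is polynomial whenever it is unbounded, and whether the exponent of $g(n,K_r)$ tends to $1$ with $r$. After partial results of Cheng and Xu \cite{CX}, the two questions were answered by the following theorems.

\begin{theorem}[Janzer and Janzer \cite{JJ}]\label{thm:P3}
The path $P_3$ satisfies $g(n,P_3)=n^{o(1)}$.
\end{theorem}

\begin{theorem}[Janzer and Janzer \cite{JJ}]\label{thm:cycles}
If $\ell\geq 2$ is fixed, then $g(n,K_{2\ell})\geq g(n,C_{2\ell})=\Omega(n^{1-\frac{2}{\ell+1}})$.
\end{theorem}

Our main purpose is to give a simple proof of Theorem \ref{thm:P3}. In \cite{JJ} it is deduced from a theorem of Conlon, Fox, Lee and Sudakov \cite{grid}: the triples of an $n$-set can be coloured with $n^{o(1)}$ colours so that any four points span at least three colours. That theorem contains the difficulty, and its proof goes through the grid Ramsey problem. One partitions $E(K_n)$ so that unions of few parts have small chromatic number, and colours the parts randomly in each row of a grid. One then deletes bad rows, colours the columns using proper colourings of the graphs on which two rows agree, and transfers the result from the grid to triples.

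We need none of these steps. Our colourings are given by one formula, and a path that is rainbow for neither of its ends would yield two opposite arcs in a tournament. The closest earlier argument that we know is the easier grid construction in \cite[Theorem 1.3(ii)]{grid}. It also uses words which pairwise agree in few positions, and it leads to the same rate $e^{O(\sqrt{\log n})}$ as our proof. The harder construction in \cite{grid}, which is the one quoted in \cite{JJ}, gives the better rate $e^{(\log n)^{2/5+o(1)}}$. We do not recover this estimate of the $o(1)$ term.

Janzer and Janzer went on to decide for almost every $H$ whether $g(n,H)$ is polynomial. Our construction covers all their subpolynomial cases at once, and one more. Let $T_p$ be the triangle with a pendant edge, and let $T_e=K_3\cup P_1$, where unions of graphs are vertex-disjoint.

\begin{theorem}\label{thm:char}
Let $H$ be a fixed graph with $r$ vertices. If $H$ has at most three edges, or is one of $T_p$, $T_e$ and $P_3\cup P_1$ up to isolated vertices, then $g(n,H)=n^{o(1)}$. Otherwise, $g(n,H)=\Omega(n^{1/(2r)})$.
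\end{theorem}

Up to isolated vertices, $T_p$ and $T_e$ are the only graphs with four edges that contain a triangle. So Theorem \ref{thm:char} contains the characterization in \cite{JJ}, which says that, leaving aside $P_3\cup P_1$, the growth is polynomial exactly for graphs with at least five edges and triangle-free graphs with four edges. The case of $P_3\cup P_1$ was left open there.

We also prove Theorem \ref{thm:cycles} directly, without the theorem of O.~Janzer \cite{Jan} on cycles avoiding conflicts which is used in \cite{JJ}.

\begin{remark}\label{rem:odd}
Our argument also gives $g(n,K_r)=\Omega(n^{1-\frac{4}{r+1}})$ for odd $r\geq5$. The exponent obtained in \cite{JJ} for large odd $r$ is $1-\frac{10}{r-3}$.
\end{remark}

\subsection{The Erd\H{o}s--Gy\'arf\'as function}

Let $f_r(n,p,q)$ be the least number of colours in a colouring of the $r$-subsets of an $n$-set such that any $p$ points span at least $q$ colours. Answering a question of Erd\H{o}s and Gy\'arf\'as \cite{EG}, Conlon, Fox, Lee and Sudakov \cite{CFLS} proved that $f_2(n,p,p-1)=n^{o(1)}$. In \cite{grid} they showed that $f_r(n,p,q)$ is polynomial for $q>\binom{p-1}{r-1}$, and conjectured that this threshold is sharp. They verified this for $r=3$ and $p\in\{4,5\}$, and Janzer and Janzer \cite{JJ} did so for $p=r+1$. Our construction gives every case, although with weaker rates than those known in these special cases.

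\begin{theorem}\label{thm:EG}
If $2\leq r<p$ are fixed, then $f_r\big(n,p,\binom{p-1}{r-1}\big)=n^{o(1)}$.
\end{theorem}

Section \ref{sec:upper} contains the proofs of Theorem \ref{thm:P3} and of the upper bound in Theorem \ref{thm:char}. The lower bounds are in Section \ref{sec:lower}, and Theorem \ref{thm:EG} is proved in Section \ref{sec:EG}. A few remarks follow in Section~\ref{sec:end}. We always assume that $n$ is large.

\section{Upper bounds}\label{sec:upper}

We start with $P_3$, whose proof is independent of the rest of the paper. As in \cite{JJ}, we reserve a colour of $f_v$ for the edges at $v$, and show that every path is rainbow for one of its two ends.

The vertices will be polynomials, that is, words of a Reed--Solomon code. In a path $abcd$, the vertex $a$ has to tell $bc$ from $cd$, which it tries to do by evaluating at a point chosen by the pair $ac$. Likewise, $d$ evaluates at a point chosen by $bd$. A tournament ensures that the two choices cannot both fail. Say that a vertex of a digraph \emph{dominates} a set $Z$ if it sends an arc to each element of $Z$. The first paragraph of the proof is Erd\H{o}s's solution \cite{Erd} of Sch\"utte's problem.

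\begin{proof}[Proof of Theorem \ref{thm:P3}]
Let $t=\lceil\sqrt{\log_2 n}\,\rceil$ and $q=4^t$. In a uniformly random tournament on the field $\F_q$, the expected number of undominated $t$-sets is $\binom qt(1-2^{-t})^{q-t}\leq 4^{t^2}e^{1-2^t}<1$. So we may fix a tournament on $\F_q$ in which every set of at most $t$ points is dominated.

As $q^t\geq n$, we may take the vertices of $K_n$ to be distinct polynomials of degree less than $t$ over $\F_q$. For each pair $xy$ of vertices, $x-y$ has fewer than $t$ roots. Choose a point $\pi(xy)$ dominating them. For $v\notin\{x,y\}$, let the colour $f_v(xy)$ be the function
\[
\alpha\mapsto\{x(\alpha),y(\alpha)\}\qquad\text{with domain }\{\pi(vx),\pi(vy)\},
\]
and let $f_v$ give one further colour to all edges at $v$. This uses at most $q^6+1=e^{O(\sqrt{\log n})}$ colours.

If a path $abcd$ is not rainbow in $f_a$, then $f_a(bc)=f_a(cd)$. Evaluating at $\alpha=\pi(ac)$ gives $\{b(\alpha),c(\alpha)\}=\{c(\alpha),d(\alpha)\}$. So $\alpha$ is a root of $b-d$, and hence $\pi(bd)\to\pi(ac)$. By symmetry, if the path is not rainbow in $f_d$, then $\pi(ac)\to\pi(bd)$. A tournament cannot contain both arcs.
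\end{proof}

For the other graphs we have to compare more than two pairs, so we replace the tournament by a digraph with no short directed cycles. The next lemma is due to Anbalagan, Huang, Lovett, Norin, Vetta and Wu \cite{AHL}, who derived it from a theorem of Haight in additive number theory. We give a direct construction in the spirit of shift graphs. Loops count as cycles of length one.

\begin{lemma}\label{lem:digraph}
For all positive integers $s$ and $t$, there is a finite non-empty digraph with no directed cycle of length at most $s$ in which every set of at most $t$ vertices is dominated.
\end{lemma}

\begin{proof}
Fix a ground set of size $1+t+\dots+t^s$. The vertices are the sequences $A=(A_0,\dots,A_s)$ of its subsets such that $|A_0|=1$, and $|A_i|\leq t^i$ and $A_0\cap A_i=\emptyset$ for $1\leq i\leq s$. Put $A\to B$ if $B_{i-1}\subseteq A_i$ for all $1\leq i\leq s$.

A directed cycle of length $\ell\leq s$ through $A$ would give $A_0\subseteq A_\ell$, which is impossible. To dominate a set $Z$ of at most $t$ vertices, let $A_i=\bigcup_{B\in Z}B_{i-1}$ for $1\leq i\leq s$. Then $|A_i|\leq t^i$, so we can choose a singleton $A_0$ disjoint from all these sets.
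\end{proof}

\begin{lemma}\label{lem:points}
Fix positive integers $s$ and $t$. For some $q=O(n^{1/t})$, we can identify the vertices of $K_n$ with polynomials over $\F_q$, and give each pair $xy$ a point $\pi(xy)\in\F_q$, so that the following holds. Every non-empty set $F$ of at most $s$ pairs contains a pair $uv$ whose point $\alpha=\pi(uv)$ satisfies $x(\alpha)\neq y(\alpha)$ for all $xy\in F$.
\end{lemma}

\begin{proof}
Let $D$ be the digraph from Lemma \ref{lem:digraph}, and let $q$ be the least power of $2$ with $q\geq|V(D)|$ and $q^t\geq n$. Regard $V(D)$ as a subset of $\F_q$, and the vertices of $K_n$ as distinct polynomials of degree less than $t$. Let $\pi(xy)\in V(D)$ dominate the roots of $x-y$ that lie in $V(D)$.

The points $\pi(xy)$ with $xy\in F$ induce an acyclic subdigraph of $D$, since there are at most $s$ of them. So one of them, say $\alpha=\pi(uv)$, receives an arc from none of them. By the choice of $\pi(xy)$, this point is not a root of $x-y$ for any $xy\in F$.
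\end{proof}

For a set $e$ of polynomials, write $e(\alpha)=\{x(\alpha):x\in e\}$.

\begin{theorem}\label{thm:upper}
If $H$ is $K_3$, $T_p$, $T_e$ or $P_3\cup P_1$, then $g(n,H)=n^{o(1)}$.
\end{theorem}

\begin{proof}
Fix $t$ and apply Lemma \ref{lem:points} with $s=\binom62$. Let $f_u(e)$ record whether $u\in e$, together with the function
\[
\alpha\mapsto e(\alpha)\qquad\text{with domain }\{\pi(uz):z\in e\setminus\{u\}\}.
\]
There are at most $2q^6=O(n^{6/t})$ colours. As $t$ is arbitrary, it is enough to show that this family is $(n,H)$-local.

Let $T$ be a copy of $H$. Call a pair of its vertices \emph{good} if they can be named $u$ and $v$ so that $T-v$ has at most one edge containing $u$ and at most one edge avoiding $u$. Applying Lemma \ref{lem:points} to the set of good pairs, we get a good pair $u,v$, named in this way, such that the two polynomials in any good pair differ at $\alpha=\pi(uv)$. We check that good pairs exist and that the sets $e(\alpha)$, $e\in E(T)$, are distinct.
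\begin{itemize}
\item In $K_3$ every pair is good. The same holds for a triangle $bcd$ with a pendant edge $ab$: deleting $b$ leaves one edge, and deleting $c$ or $d$ leaves a path with two edges centred at $b$. So in these cases all vertices of $T$ take different values at $\alpha$.
\item Let $T$ consist of a triangle $abc$ or a path $abcd$, together with a disjoint edge $xy$. For $w\in\{b,c\}$, the graph $T-w$ has exactly two edges, which are disjoint, so $w$ forms a good pair with each of their endpoints. Hence an edge $e$ of $T$ satisfies $w(\alpha)\in e(\alpha)$ if and only if $w\in e$. This suffices, as the four edges of $T$ meet $\{b,c\}$ in four different sets.
\end{itemize}
If an edge $e$ of $T$ contains $v$, then $f_u(e)$ records $\alpha$ and $e(\alpha)$, so no other edge of $T$ has the same colour in $f_u$. The edges of $T-v$ are told apart by whether they contain $u$. Thus $T$ is rainbow in $f_u$.
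\end{proof}

The upper bound in Theorem \ref{thm:char} follows. Indeed, $g(n,H)$ does not increase when we delete edges or add isolated vertices. The graphs with three edges and no isolated vertices are $K_3$, $P_3$, $K_{1,3}$, $P_2\cup P_1$ and the matching, and each is a spanning subgraph of a graph in Theorem \ref{thm:upper}. If $H$ has at most two edges, then it is enough for $f_u(e)$ to record whether $u\in e$.

\section{Lower bounds}\label{sec:lower}

\subsection{The proof of Theorem \ref{thm:cycles}}

We use the auxiliary graph of \cite{JJ} and count its degenerate closed walks, following the strategy of \cite{Jan}. Splitting vertices to control the degrees, and comparing degenerate walks with backtracking ones, both appear in the work of Kim, Lee, Liu and Tran \cite{KLLT}; see also \cite{JS}. Here the comparison can be read off from the eigenvalues.

\begin{proof}[Proof of Theorem \ref{thm:cycles}]
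The first inequality holds because $C_{2\ell}$ is a spanning subgraph of $K_{2\ell}$. Take an $(n,C_{2\ell})$-local family of $k$-colourings. We may assume that $k\leq n$. Let $\Delta=\lceil n/k\rceil$. For each vertex $u$, split the edges at $u$ into $2k$ classes, possibly empty, each of size at most $\Delta$ and monochromatic in $f_u$.

Define a graph $G$ with disjoint \emph{parts} $V_u$, where $V_u$ has one vertex for each class at $u$. For every edge $uv$ of $K_n$, join its class at $u$ to its class at $v$. Then $G$ has $N=2kn$ vertices, average degree $d=(n-1)/(2k)$ and maximum degree at most $\Delta$. The parts are independent sets, and no vertex has two neighbours in the same part.

A closed walk of length $2\ell$ through distinct parts $V_{u_0},\dots,V_{u_{2\ell-1}}$ would give a cycle in $K_n$ with
\begin{equation}\label{eq:bad}
f_{u_i}(u_{i-1}u_i)=f_{u_i}(u_iu_{i+1})\quad\text{for all $i$ modulo $2\ell$,}
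\end{equation}
contradicting locality. So every closed walk of length $2\ell$ visits some part twice.

Let $w_j$ count the closed walks $x_0x_1\dots x_{2\ell-1}x_0$ with $x_0$ and $x_j$ in the same part. Then $w_1=w_{2\ell-1}=0$. A walk counted by $w_2$ has $x_0=x_2$, so $w_2\leq\Delta\operatorname{tr}A^{2\ell-2}$, where $A$ is the adjacency matrix of $G$. Let $(\phi_a)$ be a real orthonormal eigenbasis of $A$, with eigenvalues $\lambda_a$. Then
\[
w_j=\sum_u\sum_{x,y\in V_u}(A^j)_{xy}(A^{2\ell-j})_{xy}
=\sum_{a,b}\lambda_a^j\lambda_b^{2\ell-j}\sum_u\Big(\sum_{x\in V_u}\phi_a(x)\phi_b(x)\Big)^2.
\]
For $2\leq j\leq2\ell-2$ and real $\lambda,\mu$, we have $\lambda^j\mu^{2\ell-j}\leq\lambda^2\mu^{2\ell-2}+\lambda^{2\ell-2}\mu^2$. Hence $w_j\leq w_2+w_{2\ell-2}=2w_2$. Summing over the $\binom{2\ell}{2}$ pairs of positions and applying H\"older's inequality to the eigenvalues, we get
\[
\operatorname{tr}A^{2\ell}\leq4\ell^2\Delta\operatorname{tr}A^{2\ell-2}\leq4\ell^2\Delta N^{1/\ell}(\operatorname{tr}A^{2\ell})^{1-1/\ell}.
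\]
The largest eigenvalue is at least $d$, so $d^2\leq(\operatorname{tr}A^{2\ell})^{1/\ell}\leq4\ell^2\Delta N^{1/\ell}$. This says that $n/k=O((kn)^{1/\ell})$, that is, $k=\Omega(n^{1-\frac{2}{\ell+1}})$.
\end{proof}

To prove Remark \ref{rem:odd}, let $r=2\ell+1$ and take an $(n,K_r)$-local family of $k$-colourings. Call $z$ a \emph{witness} for a pair $xy$ if $f_z(zx)=f_z(zy)$. Say that $zx$ and $zy$ \emph{conflict} if $z$ is a witness for $xy$ and this pair has fewer than $r$ witnesses. There are at most $(r-1)\binom n2$ conflicts, so by Tur\'an's theorem some set $E$ of at least $\binom n2/(2r)$ edges has none. If a cycle in $E$ satisfied \eqref{eq:bad}, then $u_0u_2$ would have at least $r$ witnesses. One of them would lie outside the cycle, and adding it would give a $K_r$ that is rainbow for none of its vertices. So the proof above applies to the spanning subgraph of $G$ given by $E$, with $d$ reduced by a factor of at most $2r$.

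\subsection{The proof of Theorem \ref{thm:char}}

It remains to prove the lower bound. We use two rounds of the pigeonhole principle, as is done for various small graphs in \cite{CX,JJ}. The following formulation treats all graphs together, so no separate argument is needed for $C_4$, $P_4$ or additional vertices.

\begin{definition}
A graph $H$ is \emph{splittable} if it has distinct edges $e,e'$ such that, with $B=e\triangle e'$ and $R=V(H)\setminus B$, either
\begin{enumerate}
\item[(i)] $R$ contains two edges of $H$, or
\item[(ii)] every vertex of $B$ has at least two neighbours in $R$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{thm:split}
If $H$ is splittable and has $r$ vertices, then $g(n,H)=\Omega(n^{1/(2r)})$.
\end{theorem}

\begin{proof}
Take an $(n,H)$-local family of $k$-colourings, and fix a set $X$ of $m=r(k+1)$ vertices. (If $m>n$, we are done.) In case (i), say that an injection $\phi:R\to X$ \emph{suits} a vertex $y\notin X$ if the images of two edges of $H[R]$ have the same colour in $f_y$. In case (ii), say so if $f_y$ is constant on the edges from $y$ to $\phi(R)$.

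Every $y\notin X$ is suited by some injection. In case (i) this is because $X$ contains both a star and a matching with $k+1$ edges, and $f_y$ repeats a colour on each. In case (ii), some $r$ edges from $y$ to $X$ have the same colour in $f_y$. Hence a single injection $\phi$ suits all vertices in a set $Y$ of size at least $(n-m)/m^r$.

Suppose that $|Y|\geq2(k^r+1)$, and choose $k^r+1$ disjoint sets $Y_i\subseteq Y$ of size $|e\setminus e'|$. Each $Y_i\cup\phi(e\cap e')$ is an edge of $K_n$, and some two of these edges have the same colour in $f_x$ for every $x\in\phi(R)$. Extend $\phi$ to an embedding of $H$ which maps $e$ and $e'$ to these two edges. This copy is not rainbow for any vertex of $\phi(R)$. Nor is it rainbow for any vertex of $\phi(B)$, as $\phi(B)\subseteq Y$. This contradiction shows that $n<m+2m^r(k^r+1)=O(k^{2r})$.
\end{proof}

Adding isolated vertices keeps a graph splittable, so the next lemma finishes the proof of Theorem~\ref{thm:char}.

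\begin{lemma}
Let $H$ have at least four edges and no isolated vertices. If $H$ is not splittable, then it is $T_p$, $T_e$ or $P_3\cup P_1$.
\end{lemma}

\begin{proof}
The graph $H$ contains no $P_4$ or $C_4$, since the middle edges of a $P_4$, or two adjacent edges of a $C_4$, satisfy (ii).

Suppose that $H$ has three edges $wx,wy,wz$. If a further edge avoids two of $x,y,z$, say $x$ and $y$, then (i) holds with $e=wx$ and $e'=wy$. So all further edges lie inside $\{x,y,z\}$. As there is no $C_4$, there is only one such edge, and $H=T_p$.

Otherwise, each component is $P_1$, $P_2$, $P_3$ or $K_3$. A matching with at least four edges satisfies (i), so some component has two edges $e,e'$. Since (i) fails, at most one edge lies outside this component. Hence $H$ is $T_e$ or $P_3\cup P_1$.
\end{proof}

\section{Bounds for the Erd\H{o}s--Gy\'arf\'as function}\label{sec:EG}

Lemma \ref{lem:points} gives every small vertex set a pair whose point separates the whole set. We use this to make every hyperedge through that pair uniquely coloured within the set.

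\begin{proof}[Proof of Theorem \ref{thm:EG}]
Fix $t$ and apply Lemma \ref{lem:points} with $s=\binom p2$. Colour each $r$-set $e$ by the function
\[
\alpha\mapsto e(\alpha)\qquad\text{with domain }\{\pi(xy):x,y\in e,\ x\neq y\}.
\]
There are at most $q^{(r+1)\binom r2}$ colours, where $q=O(n^{1/t})$ and $t$ is arbitrary. So it is enough to show that every set $W$ of $m$ vertices, where $r\leq m\leq p$, spans at least $\binom{m-1}{r-1}$ colours.

We use induction on $m$, the case $m=r$ being trivial. By Lemma \ref{lem:points}, there is a pair $uv$ in $W$ such that all vertices of $W$ take different values at $\alpha=\pi(uv)$. If an $r$-set $e\subseteq W$ contains $u$ and $v$, then its colour records $\alpha$ and $e(\alpha)$, so it is shared by no other $r$-subset of $W$. This gives $\binom{m-2}{r-2}$ colours that do not occur in $W\setminus\{u\}$. By induction, $W$ spans at least $\binom{m-2}{r-2}+\binom{m-2}{r-1}=\binom{m-1}{r-1}$ colours.
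\end{proof}

\section{Concluding remarks}\label{sec:end}

For $r=2$, the colouring in Section \ref{sec:EG} gives each copy of $K_p$ a colour that occurs exactly once, and in particular an odd number of times. A subpolynomial bound for the latter property appears in the recent preprint \cite{odd}. We have not compared the two constructions, and claim no priority for this consequence.

Theorem \ref{thm:char} decides for every $H$ whether $g(n,H)$ is polynomial, but it does not give the order of growth. In particular, we do not know whether $g(n,P_3)$ is bounded by a power of $\log n$.

\end{document}
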